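\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\LP}{\boldsymbol{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathbf{1}_{\mathbb{P}}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bd}{\mathbf{d}}

\title[Limit points of normalized prime gaps]
{A short proof of the Banks--Freiberg--Maynard theorem
on limit points of normalized prime gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banks, Freiberg and Maynard proved that among any nine nonnegative reals
there are two whose difference is a limit point of
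$(p_{n+1}-p_n)/\log p_n$. We give a short proof, in which five numbers
suffice and which also yields their theorem on chains of gaps. A single
explicit weight produces the primes and makes them consecutive. The proof
uses no Erd\H{o}s--Rankin construction, no special zero-free region, no
smooth sieve asymptotics and no singular series. Its deepest input is a
standard form of the Bombieri--Vinogradov theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $p_n$ for the $n$th prime and $d_n=p_{n+1}-p_n$. By the prime number
theorem, the ratios $d_n/\log p_n$ have mean value $1$. Erd\H{o}s
\cite{ERD} conjectured that their set of limit points, which we call $\LP$,
is all of $[0,\infty]$.

Westzynthius \cite{WES} proved that $\infty\in\LP$, and Goldston, Pintz and
Y{\i}ld{\i}r{\i}m \cite{GPY} that $0\in\LP$. Erd\H{o}s \cite{ERD} and Ricci
\cite{RIC} showed that $\LP$ has positive measure, and Hildebrand and Maier
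\cite{HM} that it has positive lower density. Banks, Freiberg and Maynard
\cite[Theorem 1.1]{BFM} then found that $\LP$ contains one of the
differences of any nine nonnegative reals. By refining their argument,
Pintz \cite{PIN} lowered nine to five, and Merikoski \cite{MER}, who added
Chen's sieve, lowered it to four. Recently Lau \cite{LAU} adapted sieve
weights of OpenAI \cite{OA2} to deduce Erd\H{o}s' conjecture from the
Elliott--Halberstam conjecture.

The purpose of this paper is to give a simpler proof of the
Banks--Freiberg--Maynard theorem. We obtain it in Pintz's stronger form.
The original statement follows on ignoring four of the nine numbers.

\begin{theorem}\label{thm:main}
If $0\le\beta_1\le\beta_2\le\cdots\le\beta_5$, then
$\beta_j-\beta_i\in\LP$ for some $1\le i<j\le5$.
\end{theorem}

The next statement contains both bounds of \cite[Corollary 1.2]{BFM}. The
deduction is due to Merikoski \cite[\S1.1]{MER}.

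\begin{corollary}
For every $T>0$, the set $\LP\cap[0,T]$ has Lebesgue measure at least $T/4$.
\end{corollary}

\begin{proof}
The set is closed, hence measurable. Fix $\eta>0$ and put $\beta_1=0$. As
long as the sets $\beta_1+\LP,\dots,\beta_j+\LP$ fail to cover
$[\beta_j,T]$, choose an uncovered point $\beta_{j+1}$ of that interval
within $\eta$ of the infimum of all such points. By
Theorem~\ref{thm:main} the process stops with $j\le4$. The translates then
cover $[0,T]$ apart from a set of measure at most $3\eta$. Let $\eta\to0$.
\end{proof}

The same weight handles chains of gaps. With $8m^2+8m$ in place of
$8m^2+1$, the following is \cite[Theorem 1.3]{BFM}.

\begin{theorem}\label{thm:chains}
Let $m\ge2$, $k=8m^2+1$ and $0\le\beta_1\le\cdots\le\beta_k$. There are
indices $i_0<\cdots<i_m$ for which
$(\beta_{i_1}-\beta_{i_0},\dots,\beta_{i_m}-\beta_{i_{m-1}})$ is a limit
point of the sequence
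\[
 \Big(\frac{d_n}{\log p_n},\dots,\frac{d_{n+m-1}}{\log p_{n+m-1}}\Big)
 \qquad(n\ge1).
\]
\end{theorem}

\section{Notation}

The letter $p$ denotes a prime, and $\pr$ is the indicator function of the
primes. The functions $\mu$, $\phi$, $\pi(x)$, $\pi(x;q,a)$ and
$\psi(x,\chi)$ have their usual meanings, $\omega(q)$ counts the distinct
prime factors of $q$, and $\log_2N=\log\log N$.

A bold letter such as $\br=(r_j)$ denotes a vector of positive integers, and
the plain letter $r=\prod_jr_j$ denotes the product of its entries. Vectors
are multiplied entry by entry.

Asymptotic notation refers to an integer $N\to\infty$. Implied constants and
$o(1)$ terms may depend on the quantities declared to be fixed, and are
uniform in everything else.

\section{Outline of the proof}

We construct a weight on the integers $n\in(N,2N]$ under which the chance
that $n+h$ is prime is $b_h^2$ times its usual value, for \emph{any}
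prescribed bounded numbers $b_h$, $h\le C\log N$. We take $b_h$ large in
short windows near the points $\beta_i\log N$, and $b_h=0$ elsewhere. An
upper bound for prime pairs shows that each window contains a prime with
probability exceeding $1/5$. So two of five windows are sometimes occupied
together, with no primes outside the windows.

To describe the weight, put
\begin{equation}\label{eq:e}
 e_{p,j}(n)=\frac1{p-1}-\one_{p\mid n+j}.
\end{equation}
The weight is the square of a truncation of
\[
 \prod_j\Big(\sum_af_j(a)\prod_{p\mid a}e_{p,j}(n)\Big),\qquad f_j(1)=1.
\]
If only large primes are used, the terms of the expanded product are almost
orthogonal. The $j$th factor will have mean square close to $1$, while at
primes $n+j$ it equals the constant $\sum_af_j(a)/\phi(a)$, which we set
equal to $b_j$. Truncation to moduli below $N^\delta$ is harmless provided
that $\sum_{j,a}f_j(a)^2(\log a)/\phi(a)=o(\log N)$. Since
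$\sum1/(a\log a)$ diverges, this can be achieved with $f_j(a)$ proportional
to $1/\log a$ for $a>1$. Omitting the small primes costs a factor
$\log_2N$ here. We regain it by taking $n$ divisible by the primes up to
$(\log N)^{1/3}$, which reduces the number of relevant shifts by the same
factor.

The proofs in \cite{BFM,PIN,MER} have three components that are absent here.
The first is an Erd\H{o}s--Rankin construction, which removes the unwanted
primes. Its modulus is a power of $N$, and this calls for the second, a
modified Bombieri--Vinogradov theorem resting on Chang's character sum bound
and zero-density estimates. The third is the asymptotic evaluation of the
Maynard--Tao sieve, with its variational problem.

The ideas we use have the following sources. The combination of windows
with a Selberg bound for prime pairs is from \cite{BFM}. Product
coefficients with a reciprocal profile, truncated by a moment estimate, go
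back to Maynard \cite[\S7]{MAY}. Primes are suppressed by cancellation inside
a square in \cite{OA1,OA2}. In particular, to the best of my recollection,
\cite{OA1} uses almost orthogonal factors like \eqref{eq:e} and essentially
the coefficients of Section~\ref{sec:con} in the case that all $b_j=0$.
The closest work in strategy is Lau's. He amplifies the primes in two
intervals, suppresses them in others, and applies Cauchy--Schwarz as we do.
He also states, without proof, an unconditional version of his weight
estimates \cite[Proposition 4.5]{LAU}. The weights of \cite{OA2,LAU} are
analyzed through correlations of smooth divisor sums and averages of singular
series. What is contributed here is one formula for an arbitrary profile
$(b_h)$, arranged so that all three moments, including the Selberg bound,
come from the same elementary variance computation.

\section{Weights with prescribed prime densities}

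\subsection{Preliminaries}

Besides the prime number theorem and Mertens' estimates, we use the
inequality
\begin{equation}\label{eq:G}
 \sum_{a\le x,\ (a,M)=1}\frac{\mu(a)^2}{\phi(a)}\ge\frac{\phi(M)}M\log x
 \qquad(x\ge1).
\end{equation}
(Multiply the left side by $M/\phi(M)$ and expand in geometric series. Every
$1/n$ with $n\le x$ appears.) We also quote the Bombieri--Vinogradov theorem
in the form it takes when the Landau--Page theorem is used instead of
Siegel's. Put
\[
 \Delta(q)=\max_{x\le3N}\max_{(a,q)=1}
 \Big|\pi(x;q,a)-\frac{\pi(x)}{\phi(q)}\Big|.
\]

\begin{lemma}\label{lem:BV}
There is a prime $B=B(N)$, tending to infinity with $N$, and a constant
$c>0$, such that for every fixed $\delta>0$,
\[
 \sum_{q\le N^{1/2-\delta},\ B\nmid q}\Delta(q)\ll Ne^{-c\sqrt{\log N}}.
\]
\end{lemma}

This is standard; see \cite[proof of Theorem 3.2]{MAY2}. We recall why it
holds, with the maximum over $x$. Let $Q=\exp(c_1\sqrt{\log N})$, with $c_1$
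small. In the proof of the Bombieri--Vinogradov theorem in
\cite[\S28]{DAV}, conductors above $Q$ contribute
$\ll NQ^{-1}(\log N)^{O(1)}$. By \cite[\S20]{DAV}, the primitive characters
with conductor in $(1,Q]$ satisfy $\max_{x\le3N}|\psi(x,\chi)|\ll NQ^{-2}$,
with at most one exception. An exceptional conductor tends to infinity with
$N$ and is squarefree apart from a factor at most $4$, and we let $B$ be its
largest prime factor. If there is no exception, any prime $B>N$ will do.

Fix $C\ge1$ and define
\begin{gather*}
 W=\prod_{p\le(\log N)^{1/3},\ p\ne B}p,\qquad
 \rho=\frac W{\phi(W)\log N},\\
 \NN=\{N<n\le2N:W\mid n\},\qquad
 \HH=\{1\le h\le C\log N:(h,W)=1\}.
\end{gather*}
For $n\in\NN$, every prime in $(n,n+C\log N]$ lies in $n+\HH$. The estimates
of Chebyshev and Mertens, and the usual sieve upper bound for an interval
\cite[\S3.2]{MV}, give respectively
\begin{equation}\label{eq:sizes}
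 W\le4^{(\log N)^{1/3}},\qquad
 \rho\asymp\frac{\log_2N}{\log N},\qquad
 |\HH|\ll\frac{\phi(W)}W\log N=\frac1\rho.
\end{equation}

\begin{theorem}\label{thm:weights}
Fix $A>4$ and $C,K\ge1$, and let $b_h\in[0,K]$ for $h\in\HH$. There is a
function $\nu:\NN\to[0,\infty)$ such that, for all distinct $h,h'\in\HH$,
\begin{align}
 \sum_{n\in\NN}\nu(n)&\le1+o(1),\label{eq:m0}\\
 \sum_{n\in\NN}\nu(n)\pr(n+h)&=(b_h^2+o(1))\rho,\label{eq:m1}\\
 \sum_{n\in\NN}\nu(n)\pr(n+h)\pr(n+h')
 &\le(Ab_h^2b_{h'}^2+o(1))\rho^2.\label{eq:m2}
\end{align}
\end{theorem}

The proof occupies the rest of this section and the next.

\subsection{Key estimates}

Define $\delta>0$ by $1/A=1/4-2\delta$, and put
\[
 D=N^\delta,\qquad w=\lceil(\log N)^5\rceil,\qquad J=\lceil\log_2N\rceil.
\]
Vectors are indexed by $\HH$. Call $\br$ \emph{allowed} if $r$ is squarefree,
$(r,WB)=1$, $r\le N^{1/4-\delta}$, and at most $J$ entries exceed $1$. A
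\emph{coefficient system} is a family of real numbers $y_\br\ll1$ supported
on allowed vectors. With $e_{p,j}$ as in \eqref{eq:e}, set
\[
 Z_y(n)=\sum_\br y_\br\prod_{j\in\HH}\prod_{p\mid r_j}e_{p,j}(n),\qquad
 \|y\|^2=\sum_\br\frac{y_\br^2}{\phi(r)}.
\]
The function $Z_y$ depends only on the residues $n\bmod p$ with $p\le N$ and
$p\nmid WB$. Let $\E$ denote the mean when these residues are independent and
uniform. Let $\E_h$ denote the mean when they are independent and each is
uniform on the $p-1$ classes other than $-h$.

\begin{lemma}\label{lem:transfer}
For every coefficient system $y$ and every $h\in\HH$,
\begin{align*}
 \frac WN\sum_{n\in\NN}Z_y(n)^2&=\E Z_y^2+o(\rho^2),\\
 \frac WN\sum_{n\in\NN}\pr(n+h)Z_y(n)^2
 &=(1+o(1))\rho\,\E_hZ_y^2+o(\rho^2).
\end{align*}
\end{lemma}

\begin{proof}
At most $|\HH|^J(J+1)^{\omega(q)}$ allowed vectors have product dividing a
given $q$: choose $J$ coordinates, and assign each prime factor of $q$ to one
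of them or to none. Also, for $\kappa\ge1$,
\[
 \sum_{q\le N}\frac{\mu(q)^2\kappa^{\omega(q)}}{\phi(q)}
 \le\prod_{p\le N}\Big(1+\frac\kappa{p-1}\Big)\le(\log N)^{O(\kappa)}.
\]
Expanding \eqref{eq:e} therefore gives
\[
 Z_y(n)=\sum_{\bd:\ d_j\mid n+j\ \forall j}\lambda_\bd,\qquad
 \lambda_\bd=\mu(d)\sum_\bs\frac{y_{\bd\bs}}{\phi(s)}\ll(\log N)^{O(J)},
\]
where $\bd$ and $\bs$ are allowed. So $Z_y^2$ is a linear combination of
indicators $F$ of classes $a\bmod q$, with $q\le N^{1/2-2\delta}$ squarefree
and coprime to $WB$. For each $q$, the absolute values of the coefficients
sum to at most $(\log N)^{O(J)}(J+1)^{2\omega(q)}$. Each $F$ satisfies
\begin{align*}
 \sum_{n\in\NN}F(n)&=\frac NW\,\E F+O(1),\\
 \sum_{n\in\NN}\pr(n+h)F(n)
 &=\frac{\pi(2N+h)-\pi(N+h)}{\phi(W)}\,\E_hF+O(\Delta(Wq)).
\end{align*}
(If $(a+h,q)>1$, then the last sum and $\E_hF$ both vanish.) By linearity and
the prime number theorem, the main terms add up to those claimed. Since
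$1+\Delta(Wq)\ll N/\phi(q)$, Cauchy--Schwarz bounds the total error in either
case by
\[
 (\log N)^{O(J)}
 \Big(N\sum_q\frac{(J+1)^{4\omega(q)}}{\phi(q)}\Big)^{1/2}
 \Big(\sum_q\big(1+\Delta(Wq)\big)\Big)^{1/2}.
\]
As $Wq\le N^{1/2-\delta}$ and $B\nmid Wq$, Lemma~\ref{lem:BV} shows that this
is
\[
 \ll N(\log N)^{O(J^4)}e^{-(c/2)\sqrt{\log N}},
\]
which is $o(N\rho^2/W)$ by \eqref{eq:sizes}.
\end{proof}

Given $y$, let $\HH(p)$ be the set of $j$ such that $p\mid r_j$ for some
$\br$ with $y_\br\ne0$. Call $y$ \emph{rough} if $\HH(p)$ is empty for all
$p\le w$. Note that the elements of $\HH$ are distinct modulo every $p>w$.

\begin{lemma}\label{lem:orth}
Let $y$ be a coefficient system and let $h\in\HH$.

\textup{(i)} If $y$ is rough, then $\E Z_y^2\le(1+o(1))\|y\|^2$.

\textup{(ii)} Suppose that, for every $p$, the elements of $\HH(p)$ are
incongruent modulo $p$ to each other and to $h$. Then
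$\E_hZ_y^2\le\|y\|^2$. If $y$ is also rough, then
$\E_hZ_y^2=(1+o(1))\|y\|^2$.
\end{lemma}

\begin{proof}
Consider the primes with $\HH(p)$ nonempty. Each product in the definition
of $Z_y$ selects, for each such $p$, one of the functions $1$ and $e_{p,j}$
($j\in\HH(p)$). By independence, the Gram matrix of all such products is the
tensor product of the Gram matrices at the individual primes. Likewise,
$\|y\|^2$ is the value at $y$ of the tensor product of the diagonal forms
\[
 Q_p(x)=x_0^2+\frac1{p-1}\sum_{j\in\HH(p)}x_j^2.
\]
Tensor products preserve inequalities between positive semidefinite forms,
so we may work one prime at a time. Put $\ell=x_0+\sum_jx_je_{p,j}$.

(i) Under $\E$, the events $p\mid n+j$ are disjoint and have probability
$1/p$, and $e_{p,j}$ has mean $\eta=\frac1{p-1}-\frac1p$. Hence
\[
 \E\ell^2=\Big(x_0+\eta\sum_jx_j\Big)^2+\frac1p\sum_jx_j^2
 -\frac1{p^2}\Big(\sum_jx_j\Big)^2.
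\]
By Cauchy--Schwarz the first term is at most
$(1+\eta|\HH|)(x_0^2+\eta\sum_jx_j^2)$, so $\E\ell^2\le(1+\eta|\HH|)Q_p(x)$.
The product of the factors $1+\eta|\HH|$ over $p>w$ is at most
$\exp(|\HH|/w)=1+o(1)$.

(ii) Under $\E_h$, the events are disjoint and have probability $1/(p-1)$,
and $e_{p,j}$ has mean $0$. Hence
\[
 \E_h\ell^2=Q_p(x)-\frac1{(p-1)^2}\Big(\sum_jx_j\Big)^2\le Q_p(x),
\]
which gives the upper bound. For $p>w$, the same identity and
Cauchy--Schwarz give
$\E_h\ell^2\ge x_0^2+(1-|\HH|/w)\sum_jx_j^2/(p-1)$. Thus, for rough $y$,
\[
 \E_hZ_y^2\ge\sum_\br\frac{y_\br^2}{\phi(r)}
 \Big(1-\frac{|\HH|}w\Big)^{\omega(r)}=(1+o(1))\|y\|^2,
\]
because $\omega(r)\le\log N$.
\end{proof}

\section{A construction of the coefficients}\label{sec:con}

Let $M=B\prod_{p\le w}p$, let $\cA$ be the set of squarefree integers in
$(D^{1/J},D^{1/3}]$ coprime to $M$, and put
\[
 S=\sum_{a\in\cA}\frac1{\phi(a)\log a}.
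\]
Write $G(x)$ for the sum in \eqref{eq:G} with this $M$. It is at most
$\prod_{w<p\le x}p/(p-1)$, so \eqref{eq:G} and Mertens' theorem give
$G(x)\asymp\log x/\log w$ for $x\ge w$. Since $J\to\infty$, partial summation
yields
\[
 S\ge\int_{D^{1/J}}^{D^{1/3}}\frac{G(x)\,dx}{x(\log x)^2}
 -O\Big(\frac1{\log w}\Big)\gg\frac{\log J}{\log_2N}.
\]
Together with \eqref{eq:sizes}, this gives the estimate on which the
construction rests:
\begin{equation}\label{eq:cost}
 |\HH|/S=o(\log N).
\end{equation}

For $j\in\HH$ define
\[
 f_j(1)=1,\qquad f_j(a)=\frac{b_j-1}{S\log a}\quad(a\in\cA),
\]
and $f_j(a)=0$ otherwise. For $a>1$ we have $f_j(a)\ll J/(S\log D)=o(1)$, so
in particular $|f_j|\le1$. It follows that
\begin{equation}\label{eq:f}
 \sum_a\frac{f_j(a)}{\phi(a)}=b_j,\qquad
 \sum_a\frac{|f_j(a)|}{\phi(a)}\ll1,\qquad
 \sum_{a:\ p\mid a}\frac{|f_j(a)|}{\phi(a)}\ll\frac{\log N}p,
\end{equation}
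and that $\sigma_j=\sum_af_j(a)^2/\phi(a)$ satisfies $1\le\sigma_j\le1+o(1)$.
Put $\sigma=\prod_{j\in\HH}\sigma_j\ge1$. Our coefficients are
\[
 y_\br=\begin{cases}
 \prod_{j\in\HH}f_j(r_j)&\text{if $r$ is squarefree and $r\le D$,}\\
 0&\text{otherwise.}
 \end{cases}
\]

Let $U\subseteq\HH$ with $|U|\le2$. If $r_j=1$ for all $j\in U$, put
\[
 y^U_\br=\sum_\bs\frac{y_{\br\bs}}{\phi(s)},
\]
where $\bs$ runs over the vectors with $s_j=1$ for all $j\notin U$. For other
$\br$ put $y^U_\br=0$. Thus $y^\varnothing=y$. By \eqref{eq:f} we have
$y^U_\br\ll1$. On the support of $y^U$ we have $r\le D$, and each entry is
either $1$ or greater than $D^{1/J}$, so at most $J-1$ entries exceed $1$.
Hence $y^U$ is a rough coefficient system. If $n+j>N$ is prime, then
$e_{p,j}(n)=1/(p-1)$ for all $p\le N$. Therefore
\begin{equation}\label{eq:restrict}
 Z_y(n)=Z_{y^U}(n)\quad
 \text{if $n\in\NN$ and $n+j$ is prime for all $j\in U$.}
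\end{equation}

\begin{lemma}\label{lem:norm}
For $|U|\le2$ we have $\|y^U\|^2=\big(\prod_{j\in U}b_j^2+o(1)\big)\sigma$.
\end{lemma}

\begin{proof}
For $\br$ equal to $1$ on $U$, we have
$y^U_\br=\theta(\br)\prod_{j\notin U}f_j(r_j)$, where
\[
 \theta(\br)=\sum_{\substack{\bs:\ rs\le D\\ rs\text{ squarefree}}}\
 \prod_{j\in U}\frac{f_j(s_j)}{\phi(s_j)}\ll1
\]
and $\bs$ is equal to $1$ off $U$. Choose $\br$ at random by letting the
entries $r_j$, $j\notin U$, independently take the value $a$ with probability
$f_j(a)^2/(\sigma_j\phi(a))$. Then $\|y^U\|^2$ is the mean of
$\theta(\br)^2$ multiplied by $\prod_{j\notin U}\sigma_j=(1+o(1))\sigma$. It
suffices to show that $\theta(\br)=\prod_{j\in U}b_j+o(1)$ with probability
$1-o(1)$.

By \eqref{eq:cost}, the mean of $\log r$ is at most
\[
 \sum_{j\in\HH}\sum_a\frac{f_j(a)^2\log a}{\phi(a)}
 =\sum_{j\in\HH}\frac{(b_j-1)^2}S=o(\log N).
\]
By \eqref{eq:f}, two entries of $\br$ share a prime factor with probability
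\[
 \ll|\HH|^2\sum_{p>w}\Big(\frac{\log N}p\Big)^2\ll\frac{(\log N)^4}w=o(1).
\]
So, by Markov's inequality, $r$ is squarefree and at most $D^{1/3}$ with
probability $1-o(1)$. For such $\br$ the condition $rs\le D$ in
$\theta(\br)$ is automatic, as nonzero terms have $s\le D^{2/3}$. By
\eqref{eq:f}, dropping the condition that $rs$ be squarefree changes
$\theta(\br)$ by
\[
 \ll\sum_{p\mid r}\frac{\log N}p+\sum_{p>w}\Big(\frac{\log N}p\Big)^2
 \ll\frac{(\log N)^2}w=o(1).
\]
The unrestricted sum is exactly $\prod_{j\in U}b_j$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:weights}]
Take
\[
 \nu(n)=\frac W{N\sigma}Z_y(n)^2.
\]
Lemmas \ref{lem:transfer}, \ref{lem:orth}(i) and \ref{lem:norm}, applied to
$y^\varnothing$, give \eqref{eq:m0}. In view of \eqref{eq:restrict}, Lemmas
\ref{lem:transfer}, \ref{lem:orth}(ii) and \ref{lem:norm}, applied to
$y^{\{h\}}$, give \eqref{eq:m1}.

For \eqref{eq:m2}, let $U=\{h,h'\}$. We insert Selberg's sieve in the vacant
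coordinate $h'$ of $y^U$. For $\br$ in the support of $y^U$, let $\cA_r$ be
the set of squarefree $a\le N^{1/A}$ coprime to $rWB(h-h')$, and let
$G_r=\sum_{a\in\cA_r}1/\phi(a)$. The primes that divide $rB(h-h')$ but not
$W$ are $B$, at most $\log N$ primes exceeding $w$, and $O(1)$ primes
exceeding $(\log N)^{1/3}$. Their reciprocals have sum $o(1)$, so
\eqref{eq:G} gives
\[
 G_r\ge(1+o(1))\frac{\phi(W)}W\cdot\frac{\log N}A=\frac{1+o(1)}{A\rho}.
\]
For each such $\br$ and each $a\in\cA_r$, let $z$ take the value
$y^U_\br/G_r$ at the vector obtained from $\br$ by changing the entry
$r_{h'}=1$ to $a$. Let $z$ vanish elsewhere. Since $DN^{1/A}=N^{1/4-\delta}$,
this is a coefficient system, and
\[
 \|z\|^2=\sum_\br\frac{(y^U_\br)^2}{\phi(r)G_r}\le(A+o(1))\rho\|y^U\|^2.
\]
It satisfies the hypothesis of Lemma~\ref{lem:orth}(ii). Indeed, the
coordinate $h$ is unused, and a prime $p\le w$ can occur only in the
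coordinate $h'$, and only if $p\nmid h-h'$.

If $n\in\NN$ and both $n+h$ and $n+h'$ are prime, then
$\sum_{a\in\cA_r}\prod_{p\mid a}e_{p,h'}(n)=G_r$, whence
$Z_z(n)=Z_{y^U}(n)=Z_y(n)$. By Lemmas \ref{lem:transfer},
\ref{lem:orth}(ii) and \ref{lem:norm}, the left side of \eqref{eq:m2} is
therefore at most
\[
 \frac W{N\sigma}\sum_{n\in\NN}\pr(n+h)Z_z(n)^2
 \le(1+o(1))\frac{\rho\|z\|^2}\sigma+o(\rho^2)
 \le(Ab_h^2b_{h'}^2+o(1))\rho^2.\qedhere
\]
\end{proof}

\section{Deduction of Theorems \ref{thm:main} and \ref{thm:chains}}
\label{sec:ded}

Fix $0\le\beta_1\le\cdots\le\beta_k$, together with $A>4$ and $t,\epsilon>0$.
Take $C=1+\beta_k+(k+1)\epsilon$, and define the windows
\[
 \HH_i=\Big\{h\in\HH:\beta_i+i\epsilon<\frac h{\log N}
 \le\beta_i+(i+1)\epsilon\Big\}\qquad(1\le i\le k).
\]
They are disjoint and in increasing order, even if some $\beta_i$ coincide.
Let $\HH_0$ be the rest of $\HH$. Each window contains all the primes of its
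defining interval, so $|\HH_i|\gg\log N/\log_2N\gg1/\rho$ for $i\ge1$. We may
thus apply Theorem~\ref{thm:weights} with
\[
 b_h^2=\frac t{\rho|\HH_i|}\quad(h\in\HH_i,\ i\ge1),\qquad
 b_h=0\quad(h\in\HH_0).
\]
Let $X_i(n)$ be the number of primes in $n+\HH_i$, and write
$\langle F\rangle=\sum_{n\in\NN}\nu(n)F(n)$. Summing over the shifts and
using $\rho|\HH|\ll1$, we obtain, for $1\le i\le k$,
\begin{equation}\label{eq:moments}
\begin{aligned}
 \langle1\rangle&\le1+o(1),&\qquad\langle X_i\rangle&=t+o(1),\\
 \langle X_0\rangle&=o(1),&\langle X_i(X_i-1)\rangle&\le At^2+o(1).
\end{aligned}
\end{equation}
Call the $i$th window \emph{occupied} if $X_i(n)>0$. When $X_0(n)=0$, the
occupied windows account for all the primes in $(n,n+C\log N]$.

\subsection*{Deduction of Theorem \ref{thm:main}}

Take $k=5$, $A=9/2$ and $t=4$. By Cauchy--Schwarz and \eqref{eq:moments},
\[
 \langle\one_{X_i>0}\rangle
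 \ge\frac{\langle X_i\rangle^2}{\langle X_i^2\rangle}
 \ge\frac t{1+At}-o(1)=\frac4{19}-o(1).
\]
Hence
\[
 \Big\langle\sum_{i=1}^5\one_{X_i>0}-1-4X_0\Big\rangle\ge\frac1{19}-o(1).
\]
For large $N$, the expression in brackets is thus positive at some
$n\in\NN$. For this $n$ we have $X_0(n)=0$, and at least two windows are
occupied. Let $i<j$ index the first two. The last prime $p$ in $n+\HH_i$ and
the first prime $p'$ in $n+\HH_j$ are consecutive primes in $(N,3N]$, and
\[
 \Big|\frac{p'-p}{\log p}-(\beta_j-\beta_i)\Big|\le(k+1)\epsilon+o(1).
\]
Now let $\epsilon\to0$ along a sequence, with $N\to\infty$ fast enough in
terms of $\epsilon$. Some pair $(i,j)$ occurs infinitely often, and for that
pair $\beta_j-\beta_i\in\LP$. \qed

\subsection*{Deduction of Theorem \ref{thm:chains}}

Since $k>8m^2$, we can choose $A>4$ with $2Am^2<k$. Take $t=1/(Am)$ and put
$g(x)=x-mx(x-1)/2$. Then $g(0)=0$, $g(1)=1$, and $g(x)\le2-m\le0$ for
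$x\ge2$. By \eqref{eq:moments},
\[
 \Big\langle\sum_{i=1}^kg(X_i)-m-kX_0\Big\rangle\ge\frac k{2Am}-m-o(1)>0
\]
for large $N$. So some $n\in\NN$ has $X_0(n)=0$ and
$\sum_{i=1}^kg(X_i(n))>m$. In particular, more than $m$ windows are occupied.

Set aside the first and last occupied windows, which contribute at most $2$
to this sum. Among the other occupied windows, suppose that $u$ contain
exactly one prime and $v$ contain more. Then $u-(m-2)v>m-2$, that is,
\[
 u>(m-2)(v+1).
\]
The $v$ windows divide the $u$ windows into at most $v+1$ runs, so there are
$m-1$ successive occupied windows, none of them the first or last, with one
prime each. To these primes adjoin the last prime of the preceding occupied
window and the first prime of the following one. We obtain $m+1$ consecutive
primes, lying in windows with indices $i_0<\cdots<i_m$. As before, let
$\epsilon\to0$ and pass to a subsequence on which the indices are constant.
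\qed

\section{Concluding remarks}

The weight $\nu$ involves only moduli up to $WN^{2\delta}$. The full range of
the Bombieri--Vinogradov theorem is used just once, for the Selberg factor in
\eqref{eq:m2}, and this is the source of the condition $A>4$. If
Theorem~\ref{thm:weights} held for some smaller $A$, then
Section~\ref{sec:ded}, with $t$ large, would give Theorem~\ref{thm:main} for
any $k>A$ numbers. Merikoski \cite{MER} reaches four numbers by proving a
pair bound with constant $3.99$ for the weights of \cite{BFM}. That step
requires Chen's sieve, and we do not recover it here.

\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard,
\emph{On limit points of the sequence of normalized prime gaps},
Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 515--539; arXiv:1404.5094.

\bibitem{DAV} H. Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Springer, 2000.

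\bibitem{ERD} P. Erd\H{o}s, \emph{Some problems on the distribution of prime
numbers}, C.I.M.E., Teoria dei numeri, 1955.

\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m,
\emph{Primes in tuples I}, Ann. of Math. (2) \textbf{170} (2009), 819--862.

\bibitem{HM} A. Hildebrand and H. Maier, \emph{Gaps between prime numbers},
Proc. Amer. Math. Soc. \textbf{104} (1988), 1--9.

\bibitem{LAU} C. F. Lau, \emph{Limit points of normalised prime gaps under
the Elliott--Halberstam conjecture}, preprint, arXiv:2612.45187.

\bibitem{MAY} J. Maynard, \emph{Small gaps between primes},
Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{MAY2} J. Maynard, \emph{Dense clusters of primes in subsets},
Compos. Math. \textbf{152} (2016), 1517--1554; arXiv:1405.2593.

\bibitem{MER} J. Merikoski, \emph{Limit points of normalized prime gaps},
J. Lond. Math. Soc. (2) \textbf{102} (2020), 99--124; arXiv:1811.03008.

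\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number
theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{OA1} OpenAI, \emph{Improved long gaps between primes}, preprint,
2026 (cited from memory, for attribution only).

\bibitem{OA2} OpenAI, \emph{Positive lower density of large prime gaps},
preprint, 25 September 2026, \texttt{github.com/openai/math}.

\bibitem{PIN} J. Pintz, \emph{A note on the distribution of normalized prime
gaps}, Acta Arith. \textbf{184} (2018), 413--418; arXiv:1510.04577.

\bibitem{RIC} G. Ricci, \emph{Recherches sur l'allure de la suite
$\{(p_{n+1}-p_n)/\log p_n\}$}, Colloque sur la Th\'eorie des Nombres
(Bruxelles, 1955), 93--106.

\bibitem{WES} E. Westzynthius, \emph{\"Uber die Verteilung der Zahlen, die zu
den $n$ ersten Primzahlen teilerfremd sind}, Comment. Phys.-Math.
\textbf{5} (1931), no.~25, 1--37.

\end{thebibliography}

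\end{document}
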